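# Two or infinitely many Reeb orbits, by linking and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cristofaro-Gardiner, Hutchings and Pomerleano that a nondegenerate contact form on a closed connected three-manifold, with torsion first Chern class, has two or infinitely many simple Reeb orbits. The proof uses no surface of section and no theorem of surface dynamics. If there are finitely many orbits, one averaging argument produces a holomorphic cylinder whose deformations cannot meet a third orbit. A mod 2 degree argument shows that they must meet every orbit other than the two at their ends.

## 1. Introduction

Let $Y$ be a closed connected three-manifold with a contact form $\lambda$, and let $\xi=\ker\lambda$. The form is *nondegenerate* if no periodic Reeb orbit, simple or multiply covered, has $1$ as an eigenvalue of its linearized return map.

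**Theorem 1** (Cristofaro-Gardiner–Hutchings–Pomerleano [CHP]). *If $\lambda$ is nondegenerate and $c_1(\xi)\in H^2(Y;\mathbb Z)$ is torsion, then $\lambda$ has either two or infinitely many simple Reeb orbits.*

### Previous results

Hofer, Wysocki and Zehnder proved this dichotomy for strictly convex hypersurfaces in $\mathbb R^4$ [HWZ2]. They also proved it for nondegenerate forms on the tight $S^3$ whose stable and unstable manifolds meet transversely [HWZ3]. I know of three proofs of Theorem 1; see the survey [H4, §1.5]. All start from embedded contact homology (ECH).

- The original proof [CHP] finds a suitable genus zero holomorphic curve, using the $J_0$ index and the combinatorics of elliptic partitions. It shows that this curve projects to a global surface of section, and then applies Franks's theorem on area-preserving annulus maps [Fr].
- Colin, Dehornoy and Rechtman [CDR] remove the torsion hypothesis. They construct broken book decompositions, and analyze the invariant manifolds of hyperbolic orbits and the dynamics of return maps.
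- Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu [CHHL] remove nondegeneracy instead. They find holomorphic cylinders using partition conditions and an invariant called the score, and again conclude with Franks's theorem.

### What is new

The proof below has no dynamical second half. It needs no foliation, automatic transversality, surface of section or return map, and it uses neither Franks's theorem nor a substitute for it. It also dispenses with the $J_0$ index, elliptic partitions, and the earlier theorems about two Reeb orbits. It quotes only the general facts in §2, all of which predate [CHP]. I do not claim to recover the extensions in [CDR] and [CHHL].

The argument gives a slightly sharper statement. An *orbit set* is a finite sum $\alpha=\sum m_\gamma\gamma$ of simple Reeb orbits with integer coefficients $m_\gamma\ge0$. Let

$$S=\{\text{simple orbits that occur in some orbit set }\alpha\text{ with }[\alpha]=0\in H_1(Y;\mathbb Z)\}.$$

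If $b_1(Y)=0$, then $S$ is the set of all simple orbits.

**Theorem 2.** *Suppose that $\lambda$ is nondegenerate, $c_1(\xi)$ is torsion, and $S$ is finite. Then $b_1(Y)=0$, and $\lambda$ has exactly two simple Reeb orbits, both elliptic.*

Theorem 1 follows at once.

### The idea

ECH provides $N$ consecutive holomorphic curves joining orbit sets of action $o(N)$. Any quantity that depends linearly on the boundary of a curve telescopes along this chain, so its average is $o(1)$. We write down one such quantity that controls the energy of a curve, its topology, and its number of intersections with the Reeb orbits. Some curve in the chain is therefore a low-energy cylinder that misses the orbits for homological reasons. Low energy makes its moduli space compact. Since ECH counts curves through a point mod 2, we can arrange that this moduli space sweeps out $Y$ with odd degree. This leaves no room for a third orbit.

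Several ingredients come from earlier work.

- Averaging along a chain of curves comes from [HT] and [CHP].
- Lemma 6 adapts the compactness argument of [CHP, §4.4] to cylinders.
- The first inequality of Lemma 3 is a version of the inequality behind Hutchings's knot filtration [H3, Lemma 5.1].
- Low-energy cylinders and their evaluation map are central in [CHHL].
- Shibata [Sh] combines the point constraint with positivity of intersections for a different problem.

The new steps are to put the linking number into the average, where it also controls the genus and the number of ends, and to finish by degree.

## 2. Standard facts

Assume $\lambda$ is nondegenerate, and orient $Y$ by $\lambda\wedge d\lambda$. The *action* of an orbit set is $\mathcal A(\alpha)=\sum m_\gamma\int_\gamma\lambda$. By nondegeneracy, only finitely many orbit sets have action below any given bound.

Fix a symplectic trivialization $\tau$ of $\xi$ over each simple orbit $\gamma$, and let $\theta_\gamma\in\mathbb R$ be the rotation number of the linearized flow. Either $\gamma$ is *elliptic* and $\theta_\gamma$ is irrational, or $\gamma$ is *hyperbolic* and $\theta_\gamma\in\frac12\mathbb Z$. An orbit set is *admissible* if $m_\gamma\le1$ for all hyperbolic $\gamma$. Near each $\gamma$, choose coordinates $(t,\zeta)\in S^1\times D^2$ that induce $\tau$, with $\gamma=\{\zeta=0\}$ oriented by $t$.

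Fix a generic $\lambda$-compatible almost complex structure $J$ on $\mathbb R\times Y$. A *curve* is a connected, nonconstant, finite-energy punctured $J$-holomorphic curve, up to reparametrization. Each end is positive or negative, and is asymptotic to a cover $\gamma^m$ of a simple orbit. A curve is *trivial* if it covers some $\mathbb R\times\gamma$.

The positive and negative ends of a curve $C$ add up to orbit sets $\alpha$ and $\beta$, and we say that $C$ goes from $\alpha$ to $\beta$. Its *energy* is

$$E(C)=\int_C d\lambda=\mathcal A(\alpha)-\mathcal A(\beta)\ge0,$$

with equality exactly when $C$ is trivial. Every curve has a positive end. A *current* is a finite sum of somewhere injective curves with positive integer multiplicities.

To an end at $\gamma^m$ we attach the number

$$x=m\theta_\gamma\ \text{ if the end is positive},\qquad x=-m\theta_\gamma\ \text{ if it is negative}.$$

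**(A) Fredholm index** [H2, §3.2]. A curve of genus $g$ with $k$ ends has index

$$\operatorname{ind}(C)=2g-2+k+2c_\tau(C)+\sum_{\text{ends}}\big(\lfloor x\rfloor+\lceil x\rceil\big),$$

where $c_\tau$ is the relative first Chern number of $\xi$. Near a nontrivial somewhere injective curve, the moduli space is a manifold of this dimension.

**(B) Intersections and winding** ([HWZ1]; see [H2, §5.1]). A nontrivial embedded curve meets $\mathbb R\times\gamma$ in finitely many points, each with positive intersection number. Cut off an end at $\gamma^m$ sufficiently far out, and orient the cutting circle as the boundary of the remaining part of the curve. Then the winding number $w$ of $\zeta$ along this circle satisfies

$$w\le\lfloor x\rfloor.$$

If all circles are instead oriented along the Reeb flow, these are the familiar bounds $\le\lfloor m\theta_\gamma\rfloor$ at positive ends and $\ge\lceil m\theta_\gamma\rceil$ at negative ends.

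**(C) Compactness** [BEHWZ]. A sequence of nontrivial curves with fixed genus, ends and relative homology class has a subsequence converging, modulo translation, to a stable holomorphic building. The building has the same arithmetic genus, external ends, total class and total energy. The projections to $Y$ converge uniformly, including along the ends.

**(D) ECH index** ([H1]; see [H2, §3.4, Proposition 3.7, §3.9]). A current $\mathcal C$ from $\alpha$ to $\beta$ has an ECH index $I(\mathcal C)\in\mathbb Z$. It depends only on $\alpha$, $\beta$ and the relative homology class, and is additive under concatenation. Moreover:

1. $I(\mathcal C)\ge0$, with equality exactly when all components are trivial.
2. Suppose that $I(\mathcal C)=1$, or that $I(\mathcal C)=2$ and $\alpha,\beta$ are admissible. Then the nontrivial part $C$ of $\mathcal C$ is embedded, has multiplicity one, and satisfies $\operatorname{ind}(C)=I(C)=I(\mathcal C)$.
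3. In that situation, an end of $C$ at $\gamma^m$ with $\gamma$ hyperbolic has $m\le2$.

**(E) The $U$ map** [HT, §2.5, Lemma 2.6]. Fix a generic point $z\in Y$ lying on no periodic orbit. For admissible $\alpha,\beta$, the set $\mathcal U(\alpha,\beta)$ of $I=2$ currents from $\alpha$ to $\beta$ through $(0,z)$ is finite. The nontrivial part of each is connected, and is cut out transversely together with its point constraint. The formula

$$U\alpha=\sum_\beta\#\mathcal U(\alpha,\beta)\,\beta$$

defines a chain map on the ECH complex in the class $0\in H_1(Y)$. This complex is generated over $\mathbb Z/2$ by the nullhomologous admissible orbit sets.

**(F) Sublinear growth.** If $c_1(\xi)$ is torsion, the homology of this complex contains nonzero classes $\sigma_0,\sigma_1,\dots$ with $U\sigma_{N+1}=\sigma_N$. Each $\sigma_N$ is represented by a sum of generators of action at most $c_N$, where $c_N/N\to0$.

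This is [CH, Corollary 2.2], with $\Gamma=0$ in its proof. It follows from Taubes's isomorphism [T], the structure of monopole Floer homology [KM], and the ECH volume theorem [CHR].

## 3. Two inequalities

From now on assume the hypotheses of Theorem 2. Let $L\subset Y$ be the link formed by the orbits in $S$. Adding finitely many nullhomologous orbit sets gives an orbit set

$$\delta=\sum_{\gamma\in S}n_\gamma\gamma,\qquad [\delta]=0,\qquad n_\gamma\ge1\ \text{ for all }\gamma\in S.$$

Let $\gamma^\tau=\{\zeta=c\}\subset Y\setminus L$ be the push-off of $\gamma$, for a small constant $c\ne0$. For $Z\in H_2(Y,L;\mathbb Z)$, write $\partial Z=\sum_{\gamma\in S} Z_\gamma\gamma$. Define three homomorphisms $H_2(Y,L;\mathbb Z)\to\mathbb R$:

$$
\begin{aligned}
E(Z)&=\sum_\gamma\mathcal A(\gamma)Z_\gamma,\\
\rho(Z)&=c_\tau(Z)+\sum_\gamma\theta_\gamma Z_\gamma,\\
\ell(Z)&=\sum_\gamma n_\gamma\big(\gamma^\tau\cdot Z+\theta_\gamma Z_\gamma\big).
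\end{aligned}
$$

If $\partial Z=0$, then $Z$ comes from $H_2(Y)$. In that case $E(Z)=0$, $\rho(Z)=\langle c_1(\xi),Z\rangle=0$, and $\ell(Z)=[\delta]\cdot Z=0$. Hence

$$E(Z),\ \rho(Z),\ \ell(Z)\ \text{ are linear functions of }\partial Z. \tag{1}$$

A curve $C$ with all ends on $L$ has a class $[C]\in H_2(Y,L)$, and $E([C])$ is its energy. We write $\rho(C)$ and $\ell(C)$ for $\rho([C])$ and $\ell([C])$.

**Lemma 3.** *Let $C$ be a nontrivial embedded curve of Fredholm index $2$ with all ends on $L$. Suppose it has genus $g$ and $k$ ends, of which $e$ are at covers of elliptic orbits. Then*

$$\ell(C)\ \ge\ \#\big(C\cap(\mathbb R\times L)\big), \tag{2}$$

$$\ell(C)-\rho(C)\ \ge\ \tfrac12(2g+k+e-4). \tag{3}$$

*Proof.* Write $\{x\}=x-\lfloor x\rfloor$, and put $D=\sum_{\text{ends}}\{x\}\ge0$.

Fix $\gamma\in S$. Cut off the ends of $C$ beyond all intersections with $\mathbb R\times L$, and project to $Y$. For $c$ small enough, the compact part has the same intersection number with $\gamma^\tau$ as with $\gamma$. By (B), this number is at least $\#(C\cap(\mathbb R\times\gamma))$.

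An end at a cover of $\gamma$ projects to an annulus in $S^1\times D^2$. Its intersection number with $\gamma^\tau$ is the winding number of $\zeta-c$ along its boundary. The boundary circle on $\gamma$ contributes $0$, and the cutting circle contributes $-w$. Ends at other orbits miss $\gamma^\tau$. Therefore

$$\gamma^\tau\cdot[C]+\theta_\gamma[C]_\gamma\ \ge\ \#\big(C\cap(\mathbb R\times\gamma)\big)+\sum_{\text{ends at }\gamma}(x-w).$$

By (B), $x-w\ge\{x\}\ge0$. Multiplying by $n_\gamma\ge1$ and summing over $\gamma$ gives

$$\ell(C)\ \ge\ \#\big(C\cap(\mathbb R\times L)\big)+D.$$

This proves (2), and also shows that $\ell(C)\ge D$.

At every end we have $\lfloor x\rfloor+\lceil x\rceil\ge2x-2\{x\}$. At an elliptic end $x$ is irrational, so the left side exceeds the right by $1$. Since $\rho(C)=c_\tau(C)+\sum_{\text{ends}}x$, formula (A) gives

$$2=\operatorname{ind}(C)\ \ge\ 2g-2+k+e+2\rho(C)-2D.$$

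Together with $\ell(C)\ge D$, this proves (3). ∎

## 4. Finding a cylinder

Put $B=2\sum_{\gamma\in S}\mathcal A(\gamma)$. Only finitely many orbit sets have action at most $B+1$. So there is $\varepsilon>0$ such that, for all orbit sets $\alpha,\beta$, including the empty one,

$$0<\mathcal A(\alpha)-\mathcal A(\beta)<\varepsilon\quad\Longrightarrow\quad\mathcal A(\alpha)>\mathcal A(\beta)>B. \tag{4}$$

The quantity we average is

$$\Phi=\frac2\varepsilon E+\ell+(\ell-\rho).$$

The *type* of a curve with ends on $L$ consists of its genus, its unordered list of ends with signs and multiplicities, and its class in $H_2(Y,L)$. Call a curve $C$ *odd* if both of the following hold:

- $C$ is the nontrivial part of a current in $\mathcal U(\alpha,\beta)$, for some nullhomologous admissible $\alpha,\beta$.
- The number of embedded curves through $(0,z)$ with the same type as $C$ is odd.

The first condition implies that $C$ is embedded, has all its ends on $L$, and satisfies $\operatorname{ind}(C)=I(C)=2$. It also implies that the positive and negative orbit sets of $C$ are admissible.

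**Lemma 4.** *There is an odd curve $C$ with $\Phi(C)<\frac12$.*

*Proof.* Suppose first that $\alpha,\beta$ are nullhomologous and admissible, and that $\#\mathcal U(\alpha,\beta)$ is odd. Sort these currents by the type of their nontrivial part. Some type occurs an odd number of times. That type, together with $\alpha$, determines the trivial part $\mathcal C_0$.

Conversely, let $C'$ be any embedded curve of that type through $(0,z)$. Then $\mathcal C_0+C'$ lies in $\mathcal U(\alpha,\beta)$, because $I$ depends only on $\alpha$, $\beta$ and the relative class. So the currents of that type correspond bijectively to such curves $C'$. Hence there is an odd curve with boundary $\alpha-\beta$.

Now take the cycle representing $\sigma_N$ in (F). Its image under $U^N$ represents $\sigma_0$, and so is nonzero. Thus there are generators $\alpha_0,\dots,\alpha_N$ with $\mathcal A(\alpha_N)\le c_N$ and every $\#\mathcal U(\alpha_i,\alpha_{i-1})$ odd. Choose odd curves $C_i$ with $\partial[C_i]=\alpha_i-\alpha_{i-1}$. They have positive energy, so $\mathcal A(\alpha_0)\le c_N$ as well.

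The class $\sum_i[C_i]$ has boundary $\alpha_N-\alpha_0$. By (1) and the finiteness of $S$, there is a constant $K$ independent of $N$ such that

$$\sum_{i=1}^N\Phi(C_i)\ \le\ K\big(\mathcal A(\alpha_N)+\mathcal A(\alpha_0)\big)\ \le\ 2Kc_N.$$

For large $N$ the right side is less than $N/2$, so some $\Phi(C_i)<\frac12$. ∎

Fix such a curve $C$.

**Lemma 5.** *The curve $C$ is a cylinder from $p\gamma_+$ to $q\gamma_-$, where $p,q\ge1$ and $\gamma_+,\gamma_-\in S$ are distinct elliptic orbits. Moreover $E(C)<\varepsilon$ and $\ell(C)<\frac12$.*

*Proof.* Since $k\ge1$, Lemma 3 gives $\ell(C)\ge0$ and $\ell(C)-\rho(C)\ge-\frac32$. So $\Phi(C)<\frac12$ forces $E(C)<\varepsilon$.

By (4), the positive and negative orbit sets of $C$ both have action greater than $B$. An admissible orbit set made of hyperbolic orbits in $S$ has action at most $B/2$. Hence $C$ has an elliptic end of each sign, and $k\ge e\ge2$.

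By (3), all three terms of $\Phi(C)$ are now nonnegative, so each is less than $\frac12$. Thus $\ell(C)<\frac12$, and (3) gives $2g+k+e<5$. It follows that $g=0$ and $k=e=2$.

Finally, if $\gamma_+=\gamma_-$, then $(p-q)\gamma_+$ is an orbit set of action $E(C)\in(0,\varepsilon)$. This contradicts (4) with $\beta$ empty. ∎

## 5. The cylinders sweep out the manifold

Let $\mathcal M$ be the moduli space of all curves with the same type as $C$. Each has $I=2$ and goes between the admissible orbit sets $p\gamma_+$ and $q\gamma_-$. By (D2), each is embedded and has Fredholm index $2$. So $\mathcal M$ is a two-manifold by (A), and $\mathbb R$ acts on it by translation.

Every $C'\in\mathcal M$ has $\ell(C')=\ell(C)<\frac12$. By (2),

$$C'\cap(\mathbb R\times L)=\varnothing\qquad\text{for all }C'\in\mathcal M. \tag{5}$$

**Lemma 6.** *The quotient $\mathcal M/\mathbb R$ is compact.*

*Proof.* Consider a limiting building as in (C). Each of its components has energy less than $\varepsilon$. Every nonconstant component has a positive end. It also has a negative end: this is clear for trivial components, and follows from (4) for the others.

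The building has arithmetic genus zero and two external ends, so its dual graph is a tree with two external legs. Nonconstant components have valence at least two, and constant ones have valence at least three by stability. In a tree with only two legs, this forces every valence to equal two. By stability again, the building is a chain of nontrivial cylinders $u_1,\dots,u_r$, listed from the top. If $r=1$, the limit lies in $\mathcal M/\mathbb R$.

Suppose $r\ge2$. Since $\sum_j I(u_j)=2$, (D1) gives $I(u_1)=1$, and then (D2) gives $\operatorname{ind}(u_1)=1$. The positive end of $u_1$ is at $\gamma_+^p$. Let its negative end be at $\eta^m$, with $\eta$ simple. By (A), a cylinder with two elliptic ends has even index. So $\eta$ is hyperbolic, and $m\le2$ by (D3).

The cylinder $u_1$ shows that $m[\eta]=p[\gamma_+]$. Hence $p(\delta-\gamma_+)+m\eta$ is a nullhomologous orbit set, and $\eta\in S$. Therefore $\mathcal A(m\eta)\le B$. Since $0<E(u_1)<\varepsilon$, this contradicts (4). ∎

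Now define

$$\mathcal N=\{(C',v): C'\in\mathcal M,\ v\in C'\}/\mathbb R,\qquad \operatorname{ev}:\mathcal N\to Y,\quad \operatorname{ev}[C',v]=\pi_Y(v),$$

where $\pi_Y:\mathbb R\times Y\to Y$ is the projection. The three-manifold $\mathcal N$ is a bundle of open cylinders over the closed one-manifold $\mathcal M/\mathbb R$.

Adding a circle at each end of each fiber gives a compact bundle $\overline{\mathcal N}$ of closed annuli, with boundary $\partial_+\overline{\mathcal N}\sqcup\partial_-\overline{\mathcal N}$. By the uniform convergence in (C), $\operatorname{ev}$ extends continuously to $\overline{\mathcal N}$ and sends $\partial_\pm\overline{\mathcal N}$ into $\gamma_\pm$. So $\operatorname{ev}$ is proper over the connected three-manifold

$$X=Y\setminus(\gamma_+\cup\gamma_-),$$

and has a mod 2 degree there.

The preimages of $z$ correspond to the curves in $\mathcal M$ through $(0,z)$. By (E), $z$ is a regular value. Since $C$ is odd, the number of preimages is odd. Thus

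$$\operatorname{ev}\text{ has degree }1\bmod 2\text{ over }X. \tag{6}$$

### Proof of Theorem 2

By (6), the image of $\operatorname{ev}:\mathcal N\to Y$ contains $X$. By (5), this image misses $L$. Hence

$$S=\{\gamma_+,\gamma_-\}.$$

It remains to show that $b_1(Y)=0$, since then every simple orbit has a nullhomologous multiple and so belongs to $S$.

The orbit set $\delta$ gives the relation $n_{\gamma_+}[\gamma_+]+n_{\gamma_-}[\gamma_-]=0$. The cylinder $C$ gives $p[\gamma_+]=q[\gamma_-]$. Together these give

$$(q\,n_{\gamma_+}+p\,n_{\gamma_-})[\gamma_+]=0.$$

The coefficient is positive, so $[\gamma_+]$ is torsion.

Represent an arbitrary class in $H_1(Y)$ by a knot $\kappa\subset X$ transverse to $\operatorname{ev}$. By (6), $\operatorname{ev}^{-1}(\kappa)$ is a closed one-manifold that maps to $\kappa$ with degree $1$ mod 2. One of its circles therefore maps to $\kappa$ with some degree $d\ne0$.

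Sliding along the annulus fibers homotopes this circle into $\partial_+\overline{\mathcal N}$, which $\operatorname{ev}$ sends into $\gamma_+$. So $d[\kappa]$ is a multiple of $[\gamma_+]$, and $[\kappa]$ is torsion.

Thus $b_1(Y)=0$, and the two distinct elliptic orbits $\gamma_+$ and $\gamma_-$ are the only simple Reeb orbits. This proves Theorem 2, and with it Theorem 1. ∎
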